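\documentclass[11pt]{amsart}
\usepackage{amssymb}
\title[Indecomposability of free group factors]{A short proof of the
indecomposability of free group factors over nonprime subfactors and
abelian subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\LF}[1]{\mathcal{L}(\mathbb{F}_{#1})}
\newcommand{\II}{\mathrm{II}_1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ran}{Ran}
\begin{document}

\begin{abstract}
We give a short proof of \c Stefan's theorem that $\LF{n}$, for
$n\geq p+2f+1$, is not asymptotically spanned by monomials of bounded degree
in $p$ self-adjoint elements and $f$ nonprime subfactors or abelian
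subalgebras. The free entropy estimates of the original proof are replaced
by the invertibility of a diagonally dominant matrix. An additional averaging
argument removes the restriction on $n$, and so proves the conjecture of Ge
and Popa for every $n\geq2$ without using an isomorphism between free group
factors.
\end{abstract}
\maketitle

\section{Introduction}
The hyperfinite dimension $\ell_h(\mc M)$ of a $\II$-factor $\mc M$ is the
least number $f$ of hyperfinite subalgebras whose product
$\mc B_1\cdots\mc B_f$ spans a weakly dense subspace, or $\infty$ if there is
no such number. With abelian subalgebras one obtains the abelian dimension
$\ell_a(\mc M)$. Both invariants are due to L.~Ge and S.~Popa (\cite{GP}), who
conjectured that they are infinite for all free group factors.

M.~B.~\c Stefan confirmed this for $\LF{\infty}$ by proving a more general
theorem (\cite[Theorems 3.5 and 4.4]{St}). Fix $p,f,d$, and consider linear
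combinations of elements of the sets
\begin{equation}\label{words}
\mc B_{j_1}\mc Z\mc B_{j_2}\mc Z\cdots\mc B_{j_t}\mc Z\mc B_{j_{t+1}},
\qquad t\leq d,
\end{equation}
where $\mc Z$ consists of $p$ self-adjoint elements and
$\mc B_1,\ldots,\mc B_f$ are nonprime subfactors or abelian $*$-subalgebras.
If $n\geq p+2f+1$, then some finite subset of $\LF{n}$ cannot be approximated
arbitrarily well in the $2$-norm by such combinations, even when $\mc Z$ and
the $\mc B_v$ may change with the accuracy. For subfactors of finite index
the same holds when $n\geq p+2f+2$. We give a short proof of these statements
(Theorem \ref{main}).

We keep the underlying idea of \cite{St}: a decomposition forces the matrix
models of the generators to lie near the range of a polynomial map with too
few variables. As in \cite{St}, nonprime subfactors are treated by means of
two commuting matrix algebras, a device which goes back to Ge's proof of
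primeness (\cite{Ge}). The difficulty is that only the degree of the map is
under control, and not its coefficients. In \cite{St}, which contains the only
earlier proof known to us, the volume of a neighborhood of the range is
estimated through resultants, B\'ezout's theorem, a perturbation to general
position and Weyl's formula for tubes. This is combined with Szarek's nets in
Grassmann manifolds to bound the free entropy. The general covering estimate
for polynomial images of Y.~Zhang and J.~Kileel (\cite{ZK}) is not a
substitute: for $k\times k$ matrices it loses a factor $\exp(O(k^2\log k))$,
where only $\exp(O(k^2))$ can be afforded.

We use none of these tools. Instead we observe that too many separated points
in the range would produce too many linearly independent polynomials. Bounding
the size of a set through the rank of a diagonally dominant matrix is a
familiar method in combinatorics (see N.~Alon, \cite{Al}), and the low rank of
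polynomial kernels on varieties has been exploited by J.~Altschuler and
P.~Parrilo (\cite{AP}). Here a Chebyshev polynomial gives the exponent we
need. The elements of the subfactors become additional variables of the map,
so that they require no nets or Lipschitz estimates. Finally, we work with
random embeddings into a matrix ultraproduct, as B.~Hayes does in \cite{Ha}.
All algebraic relations are then exact, and $n=\infty$ needs no separate
treatment.

Section \ref{poly} contains the covering estimate. Section \ref{nonprime}
proves the theorem for nonprime subfactors, and Section \ref{abelian} reduces
the abelian and hyperfinite cases to that one. This completes the proof of
\c Stefan's theorem. Section \ref{all} is a supplement, which shows that the
conclusion holds for all $n\geq2$ and all $p,f,d$. That statement would also
follow from the case $n=\infty$ and the isomorphism of the free group factors
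recently announced by OpenAI (\cite{OA}; see also D.~Shlyakhtenko,
\cite{Sh}). Our argument is independent of those papers.

We now fix notation and recall the standard facts that will be used.
Subfactors contain the unit, and a factor is nonprime if it is the tensor
product of two $\II$-factors. We write $\tau$ for the normalized trace of a
$\II$-factor or of the matrix algebra $M_k=M_k(\mb C)$, and
$\|x\|_2=\tau(x^*x)^{1/2}$. For an $m$-tuple we put
$\|x\|_2^2=\frac1m\sum_j\|x_j\|_2^2$; with this norm $M_k^m$ is a real
euclidean space. Two unital trace-preserving embeddings of a finite
dimensional $C^*$-algebra into a $\II$-factor are unitarily conjugate, by
comparison of projections.

The matrix size $k$ always runs through the factorials $1!,2!,3!,\ldots$, so
that any given integer divides all large $k$. Fix a free ultrafilter $\mc U$
on this set. The ultraproduct $\mc Q=\prod_{\mc U}M_k$ is the algebra of norm
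bounded sequences modulo those with $\lim_{\mc U}\|Y_k\|_2=0$. It is a
$\II$-factor with trace $\lim_{\mc U}\tau(Y_k)$.

For $2\leq n\leq\infty$, the factor $\LF{n}$ is generated by $n$ free
semicircular elements $s_1,s_2,\ldots$ of variance $1$ (\cite{VDN}). Let
$X_j^{(k)}$ be independent random self-adjoint $k\times k$ matrices with
density proportional to $\exp(-k^2\|X\|_2^2/2)$. Almost surely, as
$k\to\infty$, their mixed moments converge to those of the $s_j$
(D.~Voiculescu, \cite{Vo1}; see \cite[Theorem 5.4.2]{AGZ}), and
$\|X_j^{(k)}\|\to2$ for each $j$ (\cite[\S3]{HT}). Hence almost every sample
defines a trace-preserving embedding
\begin{equation}\label{embed}
\pi:\LF{n}\to\mc Q,\qquad \pi(s_j)=(X_j^{(k)})_k .
\end{equation}

\section{Polynomial maps and Gaussian matrices}\label{poly}
In this section we show that Gaussian matrices stay away from the range of a
polynomial map with too few variables, by a distance that does not depend on
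its coefficients. For a map $F$ into a euclidean space $(H,|\cdot|)$, set
$$\Sigma_\delta(F)=\{X\in H:\ |X|\leq2,\ \dist(X,\Ran F)<\delta\}.$$
Recall that the Chebyshev polynomial $T_s$ has degree $s$, that $|T_s|\leq1$
on $[-1,1]$, and that $T_s(t)\geq\frac12(t+\sqrt{t^2-1})^s$ for $t\geq1$. In
particular, $T_s(1+a^2)\geq\frac12(1+a)^s$ for $a\geq0$.

\begin{lem}\label{cover}
For every integer $D\geq1$ and every $\eta>0$ there is
$\delta_0(D,\eta)\in(0,1)$ with the following property. If
$0<\delta\leq\delta_0(D,\eta)$, $L\geq1$, and $F:\mb R^L\to H$ is a polynomial
map of degree at most $D$, then $\Sigma_\delta(F)$ is covered by at most
$\delta^{-(1+\eta)L}$ balls of radius $2\delta$.
\end{lem}
\begin{proof}
Put $c=\lceil\delta^{-1-\eta/2}\rceil$. Since $c\delta\geq\delta^{-\eta/2}$,
the number $(1+\delta/6)^c$ grows faster than any power of $1/\delta$ as
$\delta\to0$. We can therefore choose $\delta_0$ so that
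$$9Dc\leq\delta^{-1-\eta}<\tfrac12(1+\delta/6)^c
\qquad(0<\delta\leq\delta_0).$$
The real polynomials of degree at most $2DcL$ on $\mb R^L$ form a space of
dimension
$$N=\binom{L+2DcL}{L}\leq\big(\mathrm e(1+2Dc)\big)^L
\leq\delta^{-(1+\eta)L}<\tfrac12(1+\delta/6)^{cL}.$$
Suppose that $V=\{Y\in\Ran F:|Y|\leq3\}$ contains $N+1$ points
$F(\xi_0),\ldots,F(\xi_N)$ at mutual distances at least $\delta$. The
polynomials
$$g_i(\xi)=T_{cL}\Big(1+\frac{\delta^2-|F(\xi)-F(\xi_i)|^2}{36}\Big),
\qquad0\leq i\leq N,$$
belong to that space. For $j\neq i$ the argument of $T_{cL}$ at $\xi=\xi_j$
lies in $[0,1]$, so $|g_i(\xi_j)|\leq1$. On the other hand,
$g_i(\xi_i)\geq\frac12(1+\delta/6)^{cL}>N$. The matrix $(g_i(\xi_j))$ is thus
strictly diagonally dominant, hence invertible. So $g_0,\ldots,g_N$ are
linearly independent, which is impossible.

It follows that a maximal $\delta$-separated subset of $V$ has at most $N$
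points. Every point of $\Sigma_\delta(F)$ is within $\delta$ of $V$, and
therefore within $2\delta$ of this subset.
\end{proof}

We also need the usual small ball estimate. If a random vector $G$ in an
$N$-dimensional euclidean space has density proportional to
$\exp(-N|X|^2/2\sigma^2)$, then
\begin{equation}\label{ball}
\mb P(|G-Y|\leq\rho)\leq\Big(\frac{N}{2\pi\sigma^2}\Big)^{N/2}
\int\mathrm e^{\frac N2(1-|X-Y|^2/\rho^2)}\,dX
=\Big(\frac{\sqrt{\mathrm e}\,\rho}{\sigma}\Big)^N .
\end{equation}
By orthogonal projection, the same bound holds when the center $Y$ lies in a
larger euclidean space.

\begin{prop}\label{far}
For all integers $m,D\geq1$ there is $\delta>0$ with the following property.
Let $F_k:\mb R^{L_k}\to M_k^m$ be nonrandom polynomial maps of degree at most
$D$, defined for large $k$, with $1\leq L_k\leq(m-\frac12)k^2$. Then, almost
surely, $X^{(k)}=(X_1^{(k)},\ldots,X_m^{(k)})$ satisfies
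$\dist(X^{(k)},\Ran F_k)\geq\delta$ for all large $k$.
\end{prop}
\begin{proof}
Take $\eta=1/(4m)$, so that $(1+\eta)L_k\leq(m-\frac14)k^2$, and choose
$\delta\leq\delta_0(D,\eta)$ with $4^m\delta^{1/4}<1$. Lemma \ref{cover} and
\eqref{ball}, with $N=mk^2$ and $\sigma=1$, give
$$\mb P\big(X^{(k)}\in\Sigma_\delta(F_k)\big)
\leq\delta^{-(m-\frac14)k^2}(4\delta)^{mk^2}=(4^m\delta^{1/4})^{k^2}.$$
Since $\|X^{(k)}\|_2\to1$ almost surely, the Borel--Cantelli lemma finishes
the proof.
\end{proof}

\section{Indecomposability over nonprime subfactors}\label{nonprime}
We now construct the polynomial maps from a decomposition. It is convenient
to allow all monomials of bounded length, whether or not they have the form
\eqref{words}. Throughout, $p\geq0$ and $f,d\geq1$ are integers.

\begin{defn}\label{dec}
A $\II$-factor $\mc M$ has a \emph{$(p,f,d)$-decomposition} over a class of
subalgebras if the following holds. For every finite tuple $x$ in $\mc M$ and
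every $\omega>0$ there are subalgebras $\mc B_1,\ldots,\mc B_f$ in the class,
self-adjoint elements $z_1,\ldots,z_p\in\mc M$, and a tuple $w$ with
$\|x-w\|_2<\omega$, whose entries are linear combinations of products of at
most $d$ elements of $\mc B_1\cup\cdots\cup\mc B_f\cup\{z_1,\ldots,z_p\}$.
\end{defn}

The monomials in \eqref{words} have length at most $2d+1$. Thus an asymptotic
decomposition in the sense of \cite[Definitions 3.2 and 4.2]{St} is a
$(p,f,2d+1)$-decomposition.

\begin{prop}\label{near}
Let $\mc M$ have a $(p,f,d)$-decomposition over nonprime subfactors, and let
$x\in\mc M^m$ and $\delta>0$. Then there are polynomial maps
$F_k:\mb R^{L_k}\to M_k^m$, defined for large $k$, with
$$\deg F_k\leq6d,\qquad1\leq L_k\leq(p+2f+\tfrac12)k^2,$$
which have the following property. If $\pi:\mc M\to\mc Q$ is any
trace-preserving embedding and $(Y^{(k)})_k$ represents $\pi(x)$, then
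$\dist(Y^{(k)},\Ran F_k)<\delta$ for infinitely many $k$.
\end{prop}
\begin{proof}
Apply Definition \ref{dec} with $\omega=\delta$, and write
$\mc B_v=\mc B_{v,1}\,\overline\otimes\,\mc B_{v,2}$ with $\mc B_{v,1}$ and
$\mc B_{v,2}$ of type $\II$. By Kaplansky's density theorem, each element of
$\mc B_v$ is the $2$-norm limit of a bounded sequence in the algebraic tensor
product. Multiplication is $2$-norm continuous on bounded sets, so we obtain
\begin{equation}\label{approx}
\|x-\phi(z_1,\ldots,z_p,b_1,\ldots,b_h)\|_2<\delta,
\end{equation}
where $\phi$ is an $m$-tuple of noncommutative polynomials of degree at most
$2d$, and $b_i\in\mc B_{v(i),\nu(i)}$ for some $v(i)\leq f$ and
$\nu(i)\in\{1,2\}$.

Now choose an integer $r\geq1$ with $r^2\geq4h$. For large $k$ write
$M_k=M_r\otimes M_r\otimes M_{k/r^2}$, and put
$$E_{k,1}=M_r\otimes1\otimes M_{k/r^2},\qquad
E_{k,2}=1\otimes M_r\otimes M_{k/r^2}.$$
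Each of these has real dimension $2k^2/r^2$. For self-adjoint
$Z_1,\ldots,Z_p\in M_k$, arbitrary $U_1,\ldots,U_f\in M_k$, and
$C_i\in E_{k,\nu(i)}$, define
$$F_k(Z,U,C)=\phi\big(Z_1,\ldots,Z_p,\,
U_{v(1)}C_1U_{v(1)}^*,\ldots,U_{v(h)}C_hU_{v(h)}^*\big).$$
This is a polynomial map of degree at most $6d$ in
$L_k=(p+2f+2h/r^2)k^2$ real variables, as required.

Let $\pi$ be given. For each $v$, choose unital copies of $M_r$ in
$\pi(\mc B_{v,1})$ and in $\pi(\mc B_{v,2})$. Together they generate a copy of
$M_r\otimes M_r$. Hence there is a unitary $u_v\in\mc Q$ such that
$y\mapsto u_v^*yu_v$ carries them onto the first and the second tensor factor,
respectively, of
$$\mc Q=M_r\otimes M_r\otimes\textstyle\prod_{\mc U}M_{k/r^2}.$$
Then $u_v^*\pi(\mc B_{v,1})u_v$ commutes with the second factor, and
$u_v^*\pi(\mc B_{v,2})u_v$ commutes with the first. Therefore
$u_{v(i)}^*\pi(b_i)u_{v(i)}$ is represented by a bounded sequence
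$C_i^{(k)}\in E_{k,\nu(i)}$. Choose also representatives $U_v^{(k)}$ of $u_v$
and self-adjoint representatives $Z_j^{(k)}$ of $\pi(z_j)$. The sequence
$F_k(Z^{(k)},U^{(k)},C^{(k)})$ represents $\pi(\phi(z,b))$, so \eqref{approx}
gives
\[
\lim_{\mc U}\|Y^{(k)}-F_k(Z^{(k)},U^{(k)},C^{(k)})\|_2<\delta.\qedhere
\]
\end{proof}

\subsection{Free group factors and their subfactors}
\begin{thm}\label{np}
If $p+2f+1\leq n\leq\infty$, then $\LF{n}$ has no $(p,f,d)$-decomposition over
nonprime subfactors.
\end{thm}
\begin{proof}
Suppose that it has one. Put $m=p+2f+1$, take $\delta$ from Proposition
\ref{far} with $D=6d$, and take the maps $F_k$ from Proposition \ref{near}
with $x=(s_1,\ldots,s_m)$. These maps do not depend on the embedding. Using
the embeddings \eqref{embed}, we find that almost surely
$\dist(X^{(k)},\Ran F_k)<\delta$ for infinitely many $k$. This contradicts
Proposition \ref{far}.
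\end{proof}

As in \cite{St}, subfactors are reached through the downward basic
construction (\cite[\S3.1]{Jo}): if $\mc P\subset\mc M$ has finite index, there
is a projection $e\in\mc M$ such that $\mc Pe\mc P$ spans a $2$-norm dense
subspace of $\mc M$. The approximants in Definition \ref{dec} need not be
uniformly bounded, so we truncate before multiplying them.

\begin{lem}\label{index}
Let $\mc P\subset\mc M$ be $\II$-factors with finite index. If $\mc P$ has a
$(p,f,d)$-decomposition over nonprime subfactors, then $\mc M$ has a
$(p+1,f,2d+6)$-decomposition over nonprime subfactors.
\end{lem}
\begin{proof}
It suffices to approximate simultaneously elements $a_ieb_i$, $1\leq i\leq l$,
where $a_i,b_i$ are contractions in $\mc P$. The decomposition of $\mc P$,
applied to the tuple of all $a_i$ and $b_i$, gives approximants $a_i',b_i'$,
each with error less than a prescribed $\epsilon$. Put $c_i=b_i-b_i'$ and
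$u=2e-1$, and let $q$ be the spectral projection of
$y=\sum_i(c_i^*c_i+uc_i^*c_iu)$ for $[0,1]$. Then $q$ commutes with $e$, and
$\tau(1-q)\leq\tau(y)\leq2l\epsilon^2$. Also $\|c_iq\|\leq1$, so
$\|b_i'q\|\leq2$. Consequently
$$a_ieb_i-a_i'eb_i'q=a_ieb_i(1-q)+a_iec_iq+(a_i-a_i')eb_i'q$$
has $2$-norm at most $(\sqrt{2l}+3)\epsilon$. Both $e$ and $q$ are polynomials
of degree at most $3$ in the single self-adjoint element $z_{p+1}=e+2q$.
\end{proof}

\section{Indecomposability over abelian and hyperfinite subalgebras}
\label{abelian}
These cases need no further estimate. Call a subalgebra \emph{admissible} if
it is a nonprime subfactor, an abelian $*$-subalgebra or a hyperfinite von
Neumann subalgebra. The next theorem contains Theorems 3.5 and 4.4,
Corollaries 3.6 and 4.5, and Remark 4.9 of \cite{St}.

\begin{thm}\label{main}
If $p+2f+1\leq n\leq\infty$, then $\LF{n}$ has no $(p,f,d)$-decomposition over
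admissible subalgebras. If $p+2f+2\leq n\leq\infty$, the same is true of every
subfactor of finite index in $\LF{n}$.
\end{thm}
\begin{proof}
By Theorem \ref{np} and Lemma \ref{index}, it is enough to turn a
$(p,f,d)$-decomposition of a $\II$-factor $\mc M$ over admissible subalgebras
into one over nonprime subfactors. We do so as in \cite[Corollary 3.8]{St}.

The tuple $w$ in Definition \ref{dec} involves finitely many elements of each
$\mc B_v$. If $\mc B_v$ is abelian or hyperfinite, these are as close as we
wish, in the $2$-norm, to their conditional expectations onto a suitable finite
dimensional unital $*$-subalgebra $\mc A_v\subset\mc M$. Expectations do not
increase operator norms, so we may replace $\mc B_v$ by $\mc A_v$ and keep
$\|x-w\|_2<\omega$. Now $\mc M$ contains a copy $\mc R$ of the hyperfinite
$\II$-factor, and $\mc A_v$ has a trace-preserving embedding into $\mc R$.
Hence $\mc A_v$ lies in a unitary conjugate of $\mc R$, which is nonprime
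because $\mc R\cong\mc R\,\overline\otimes\,\mc R$.
\end{proof}

\subsection{Hyperfinite and abelian dimensions}
A weakly dense subspace of a $\II$-factor is dense in the $2$-norm. So
Theorem \ref{main} also excludes decompositions as the weakly closed span of
the sets \eqref{words}, with $\mc Z$ and the $\mc B_v$ fixed. In the same way
it gives the following bounds, which include those of \cite{St}.

\begin{cor}\label{dim}
Let $2\leq n\leq\infty$. Both $\ell_h$ and $\ell_a$ are at least $n/2$ for
$\LF{n}$, and at least $(n-1)/2$ for its subfactors of finite index.
\end{cor}
\begin{proof}
If either dimension equals $f<\infty$, the factor has a
$(0,f,f)$-decomposition over admissible subalgebras. Theorem \ref{main} gives
$n\leq2f$ in the first case and $n\leq2f+1$ in the second.
\end{proof}

\section{Indecomposability for any number of generators}\label{all}
The bound in Lemma \ref{cover} does not involve the dimension of $H$. We may
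therefore fix $\delta$ first, and then apply Proposition \ref{near} to a tuple
of any length. We use a long tuple of words in two generators.

For self-adjoint $X$ let $\kappa(X)=(X+\mathrm i)(X-\mathrm i)^{-1}$, a
unitary. For a self-adjoint pair $X=(X_1,X_2)$ let $g_l(X)$ be the tuple of
$l2^l$ unitaries
$$\kappa(X_{\nu_1})\cdots\kappa(X_{\nu_j}),\qquad
(\nu_1,\ldots,\nu_l)\in\{1,2\}^l,\quad0\leq j<l,$$
listed with repetitions. The averaging used in the mean ergodic theorem turns
rough agreement of two such tuples into an accurate intertwiner.

\begin{lem}\label{avg}
Let $X$ and $Y$ be pairs of self-adjoint matrices in $M_k$, all of norm at
most $3$. Then there is $T\in M_k$ such that
$$\|T-1\|_2\leq\|g_l(X)-g_l(Y)\|_2,\qquad
\|X_\nu T-TY_\nu\|_2\leq15/\sqrt l\quad(\nu=1,2).$$
\end{lem}
\begin{proof}
Put $\Phi(S)=\frac12\sum_\nu\kappa(X_\nu)S\kappa(Y_\nu)^*$ and
$T=\frac1l\sum_{j=0}^{l-1}\Phi^j(1)$. Then $T$ is the average of $AB^*$ over
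corresponding entries $A$ of $g_l(X)$ and $B$ of $g_l(Y)$, which gives the
first inequality. Since $\|T\|_2\leq1$ and $\|T-\Phi(T)\|_2\leq2/l$,
$$\sum_\nu\|\kappa(X_\nu)T-T\kappa(Y_\nu)\|_2^2
=4\operatorname{Re}\tau\big(T^*(T-\Phi(T))\big)\leq8/l.$$
The second inequality follows from the identity
$$2\mathrm i\,(TY_\nu-X_\nu T)=(X_\nu-\mathrm i)
\big(\kappa(X_\nu)T-T\kappa(Y_\nu)\big)(Y_\nu-\mathrm i),$$
in which the outer factors have norm at most $\sqrt{10}$.
\end{proof}

Write $X^{(k)}=(X_1^{(k)},X_2^{(k)})$. Let $\Omega_k$ be the event that both
matrices have norm at most $3$, and that the eigenvalues
$\lambda_1,\ldots,\lambda_k$ of $X_1^{(k)}$ satisfy
$|\lambda_\alpha-\lambda_\beta|\leq\frac14$ for at most $k^2/4$ ordered pairs
$(\alpha,\beta)$. The semicircular density is at most $1/\pi$, so the limiting
proportion of such pairs is at most $1/(2\pi)$. Hence, almost surely,
$\Omega_k$ occurs for all large $k$. The next estimate is a count of
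approximate intertwiners, in the spirit of \cite{Vo2}.

\begin{prop}\label{spread}
Let $0<\epsilon<1/124$ and $15/\sqrt l\leq\epsilon$. For every ball $B$ of
radius at most $1/16$ in $M_k^{l2^l}$,
$$\mb P\big(\Omega_k\cap\{g_l(X^{(k)})\in B\}\big)
\leq(124\,\epsilon^{1/4})^{k^2}.$$
\end{prop}
\begin{proof}
We drop the superscript $(k)$ and condition on $X_1$. We may assume that the
event contains some pair $Y=(X_1,Y_2)$, which we fix. In an orthonormal
eigenbasis of $X_1$, let $\mc S$ be the space of matrices supported on the
entries $(\alpha,\beta)$ with $|\lambda_\alpha-\lambda_\beta|\leq\frac14$. It
contains $1$ and has real dimension at most $k^2/2$. By comparison of volumes,
the ball $\{S\in\mc S:\|S-1\|_2\leq\frac18\}$ contains an $\epsilon$-net with
at most $(1+\frac1{4\epsilon})^{k^2/2}\leq\epsilon^{-k^2/2}$ points.

If $X=(X_1,X_2)$ is in the event, take $T$ from Lemma \ref{avg}. Then
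$\|T-1\|_2\leq\frac18$, so the orthogonal projection of $T$ onto $\mc S$ lies
in the ball above. This projection is within $4\epsilon$ of $T$, because
$\|X_1T-TX_1\|_2\leq\epsilon$. Thus some point $S$ of the net satisfies
$\|T-S\|_2\leq5\epsilon$, and hence
\begin{equation}\label{int}
\|X_2S-SY_2\|_2\leq31\epsilon.
\end{equation}

We bound the probability of \eqref{int} for a fixed $S$. Let $E$ be the
spectral projection of $SS^*$ for $[\frac14,\infty)$. Then $E=SS'$ for some
$S'$ with $\|S'\|\leq2$. Moreover
$\frac12\|1-E\|_2\leq\|(1-E)(1-S)\|_2\leq\frac18$, so
$\tau(E)\geq\frac{15}{16}$. Inequality \eqref{int} implies
$\|EX_2E-ESY_2S'\|_2\leq62\epsilon$. Apply \eqref{ball} to the Gaussian matrix
$EX_2E$, for which $\sigma=\tau(E)$ and $N=\tau(E)^2k^2\geq\frac34k^2$. It
shows that \eqref{int} has probability at most $(124\epsilon)^{3k^2/4}$.
Summing over the net proves the proposition.
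\end{proof}

\begin{thm}\label{every}
Let $2\leq n\leq\infty$, and let $\mc P$ be $\LF{n}$ or a subfactor of finite
index in it. Then $\mc P$ has no $(p,f,d)$-decomposition over admissible
subalgebras, for any $p,f,d$. In particular,
$\ell_h(\mc P)=\ell_a(\mc P)=\infty$.
\end{thm}
\begin{proof}
By the proof of Theorem \ref{main} and by Lemma \ref{index}, it suffices to
exclude a $(p,f,d)$-decomposition of $\LF{n}$ over nonprime subfactors.
Suppose that one exists. Put $a=p+2f+1$ and
$\delta=\min\{\delta_0(6d,1),\frac1{32}\}$. Choose $\epsilon>0$ so small that
$\theta=124\,\epsilon^{1/4}\delta^{-2a}<1$, and then $l$ with
$15/\sqrt l\leq\epsilon$. Let $F_k$ be the maps given by Proposition
\ref{near} for $x=g_l(s_1,s_2)$ and $\delta$.

By Lemma \ref{cover}, $\Sigma_\delta(F_k)$ is covered by at most
$\delta^{-2ak^2}$ balls of radius $2\delta\leq\frac1{16}$. Proposition
\ref{spread} gives
$$\mb P\big(\Omega_k\cap\{g_l(X^{(k)})\in\Sigma_\delta(F_k)\}\big)
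\leq\theta^{k^2}.$$
Since $\|g_l(X^{(k)})\|_2=1$, the Borel--Cantelli lemma shows that almost
surely $\dist(g_l(X^{(k)}),\Ran F_k)\geq\delta$ for all large $k$. But
$(g_l(X^{(k)}))_k$ represents $\pi(x)$ for the embedding \eqref{embed}, and
this contradicts Proposition \ref{near}.
\end{proof}

\end{document}
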